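# A short proof of the Kostant–Meyer criterion for colour Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a quadratic colour Lie algebra $\mathfrak g$ act orthogonally on $V$. Meyer, extending work of Kostant, determined when $\mathfrak g\oplus V$ is again a quadratic colour Lie algebra. We prove his theorem in full by reading off the components of one alternating four-form. The proof needs no Clifford algebra, Poisson bracket, basis or expansion of shuffles. Equivariance of the moment map is a consequence rather than an input. We also give short proofs of the other two principal theorems of Meyer's paper, making a normalisation explicit in one and correcting a sign in the other.

## 1. The theorem and its background

### Definitions

Let $k$ be a field of characteristic not $2$ or $3$, and let $\Gamma$ be an abelian group. Let $\epsilon:\Gamma\times\Gamma\to k^\times$ be bimultiplicative, with $\epsilon(\gamma,\delta)\epsilon(\delta,\gamma)=1$. Vector spaces are finite-dimensional and $\Gamma$-graded. Vectors in formulas are homogeneous, and $\epsilon(a,b+c)$ means $\epsilon(|a|,|b|+|c|)$. Apart from elements of $\operatorname{End}(V)$, all multilinear maps have degree $0$.

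A *metric* is a non-degenerate bilinear form with $(a,b)=\epsilon(a,b)(b,a)$. An operator $f$ is *skew* if
$$(fa,b)=-\epsilon(f,a)(a,fb),\qquad\text{equivalently}\qquad (fa,b)=-\epsilon(a,b)(fb,a).\tag{1}$$
The skew operators on $V$ span $\mathfrak{so}_\epsilon(V)$.

A *bracket* is a bilinear product with $[a,b]=-\epsilon(a,b)[b,a]$. Its Jacobiator is
$$\begin{aligned}J(a,b,c)&=[[a,b],c]+\epsilon(a,b+c)[[b,c],a]+\epsilon(a+b,c)[[c,a],b]\\&=[[a,b],c]-[a,[b,c]]+\epsilon(a,b)[b,[a,c]].\end{aligned}\tag{2}$$
A metric is *invariant* if every $[a,\cdot]$ is skew, or equivalently if $([a,b],c)=(a,[b,c])$. A *quadratic colour Lie algebra* is a space with a bracket satisfying $J=0$ and an invariant metric.

The group $S_n$ acts on $n$-linear maps in the standard way [Sch]. The transposition $s_i=(i\ \,i{+}1)$ acts by
$$(s_iF)(\dots,a,b,\dots)=-\epsilon(a,b)F(\dots,b,a,\dots).$$
The fixed maps are called *alternating*. If a subgroup $H$ fixes $F$, then $\sum_{\sigma\in S_n/H}\sigma F$ is independent of the coset representatives. It is alternating because $S_n$ permutes the cosets.

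For an alternating bilinear map $\kappa$ into a space with a metric, the exterior square is
$$\kappa\wedge\kappa=\sum_{\sigma\in S_4/(S_2\times S_2)}\sigma R_\kappa,\qquad R_\kappa(a,b,c,d)=(\kappa(a,b),\kappa(c,d)).$$
Taking the shuffles as representatives gives the definition in [M1]. Finally, write $\tau$ for the three-cycle and $\beta$ for the cyclic sum:
$$(\tau F)(a,b,c,\dots)=\epsilon(a,b+c)F(b,c,a,\dots),\qquad \beta=1+\tau+\tau^2.$$

### Statement

Fix a quadratic colour Lie algebra $\mathfrak g$, a space $V$ with a metric, and a representation $\rho:\mathfrak g\to\mathfrak{so}_\epsilon(V)$, written $\rho(x)v=xv$. In Sections 1 and 2, $x,y\in\mathfrak g$ and $t,u,v,w\in V$. The *moment map* $\mu:V\times V\to\mathfrak g$ is defined by
$$(x,\mu(u,v))=(xu,v).$$
It has degree $0$ because the action and the metrics do, and it is alternating by (1).

Let $L=\mathfrak g\oplus V$ be the orthogonal sum. An *extension* is a bracket on $L$ that restricts to the bracket of $\mathfrak g$ and satisfies $[x,v]=xv$. It is determined by its restriction $\kappa:V\times V\to L$, which can be any alternating map. For an alternating $\phi:V\times V\to V$, consider the conditions
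$$x\phi(u,v)=\phi(xu,v)+\epsilon(x,u)\phi(u,xv),\tag{E}$$
$$(\phi(u,v),w)=-\epsilon(u,v)(v,\phi(u,w)).\tag{I}$$

**Theorem 1** (Meyer [M1, Theorems 1 and 3.3]).

(a) *If an extension makes $L$ a quadratic colour Lie algebra, then the degree $0$ alternating map $\phi=\kappa-\mu$ takes values in $V$ and satisfies* (E) *and* (I).

(b) *Let $\phi:V\times V\to V$ be alternating and satisfy* (E) *and* (I). *For the extension with $\kappa=\mu+\phi$, the following are equivalent:*

1. *$L$ is a quadratic colour Lie algebra;*
2. $(\mu+\phi)\wedge(\mu+\phi)=0$;
3. $\mu\wedge\mu=-\phi\wedge\phi$.

### Earlier proofs

Kostant proved the criterion for complex Lie algebras using the Clifford algebra [K1, Theorem 1.50], and its symplectic analogue using the Weyl algebra [K2]. Kang and Chen [KC] treated complex Lie superalgebras by decomposing a cubic element and computing its Clifford square. For the classical case with $\phi=0$ see also [MS], and for a recent application see [AV, Theorem 3.13].

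The simplest proof I know of the full theorem is Meyer's. After checking invariance of the metric, he treats the Jacobi identity in three separate parts:

- Triples with an entry in $\mathfrak g$ use the equivariance of $\mu$ [M1, Proposition 2.2(c)].
- The $\mathfrak g$-component of $J$ on $V^3$ is shown to vanish by a calculation with commutation factors [M1, Lemma 3.4].
- The $V$-component is matched with $\kappa\wedge\kappa$ by expanding the six shuffles.

### What is new

The proof below removes all three calculations. We form the tensor $(J(a,b,c),d)$ on the whole of $L$, before separating $\mathfrak g$ from $V$. One coset count shows that it is alternating and also identifies it on $V$. The first two calculations are then unnecessary, since they concern permutations of components that vanish by hypothesis.

The fact that a metric Jacobiator is a four-form is classical. It appears through Clifford squares in [K1, KC] and through Poisson brackets in [PU, DU]. Meyer also notes that the cyclic sum is alternating [M1, §4], but uses this on $V$ only, after proving his theorem. The contribution here is the reduction of the whole theorem to this symmetry.

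Section 2 is the complete proof of Theorem 1. Sections 3 and 4 treat Meyer's other two theorems. No result of [M1] is used anywhere.

## 2. Proof of Theorem 1

Take any extension, and write $\kappa=\nu+\phi$ with $\nu$ valued in $\mathfrak g$ and $\phi$ valued in $V$.

**Step 1. The metric is invariant if and only if $\nu=\mu$ and (I) holds.**

Each $[x,\cdot]$ is skew by hypothesis. Condition (1) is symmetric in $a$ and $b$, so for $f=[u,\cdot]$ there are three cases. On the pair $x,y$ both sides vanish. On the pair $x,v$ it says $(xu,v)=(x,\nu(u,v))$, that is, $\nu=\mu$. On the pair $v,w$ it is (I).

Assume from now on that the metric is invariant, and put $\Omega(a,b,c,d)=(J(a,b,c),d)$ on $L$.

**Step 2. $\Omega$ is alternating, and $2\,\Omega|_V=\kappa\wedge\kappa$.**

Let $R(a,b,c,d)=([a,b],[c,d])=([[a,b],c],d)$, so that $\Omega=\beta R$. By the symmetries of the bracket and the metric, $R$ is fixed by the group
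$$K=\langle(12),(34),(13)(24)\rangle$$
of order $8$. Since $K$ has no element of order $3$, its three cosets in $S_4$ are represented by $1,\tau,\tau^2$. Hence $\Omega=\sum_{\sigma\in S_4/K}\sigma R$, which is alternating. As $S_2\times S_2$ has index $2$ in $K$, the sum defining $\kappa\wedge\kappa$ contains each of these terms twice.

**Step 3. The components of $\Omega$.**

By non-degeneracy, $J=0$ if and only if $\Omega=0$. By Step 2 we may put the arguments from $\mathfrak g$ first. There are at least two such arguments, exactly one, or none:
$$\begin{aligned}
\Omega(x,y,\cdot,\cdot)&=0,\\
\Omega(x,u,v,w)&=\big(\phi(xu,v)-x\phi(u,v)+\epsilon(x,u)\phi(u,xv),\,w\big),\\
\Omega(t,u,v,w)&=\tfrac12(\kappa\wedge\kappa)(t,u,v,w).
\end{aligned}$$
The first line holds by the second form of (2), because $L$ is a $\mathfrak g$-module. The second line is that same formula paired with $w$, which is orthogonal to $\mathfrak g$. The third is Step 2.

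Thus $L$ is a quadratic colour Lie algebra if and only if $\nu=\mu$, (I) and (E) hold, and $\kappa\wedge\kappa=0$. This proves (a) and the equivalence of 1 and 2 in (b). Finally, $\mathfrak g\perp V$ gives $R_{\mu+\phi}=R_\mu+R_\phi$, so 2 and 3 are equivalent. $\square$

**Corollary.** *The moment map is always equivariant:*
$$[x,\mu(u,v)]=\mu(xu,v)+\epsilon(x,u)\mu(u,xv).\tag{3}$$

*Proof.* Take $\kappa=\mu$. Steps 2 and 3 give $\Omega(x,\cdot,\cdot,\cdot)=0$, so $J(x,u,v)=0$. $\square$

The proof of Theorem 1 also works in characteristic $3$, with $J=0$ as the Jacobi axiom. It uses finite dimension only for the existence of $\mu$.

## 3. Tensor products

Define trilinear maps $V^3\to V$ by $S(a,b,c)=\mu(a,b)c$ and $P(a,b,c)=(a,b)c$. Since the metric has degree $0$,
$$\tau P(a,b,c)=(b,c)a,\qquad \tau^2P(a,b,c)=\epsilon(b,c)(a,c)b=\epsilon(a,b)(a,c)b.$$
Put
$$S_0=\tau^2P-\tau P,\qquad \Delta=S-S_0.$$
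Then $\beta S_0=0$, and $s_1$ fixes both $S$ and $S_0$.

The representation is of *$\mathbb Z_2$-type* if some extension with $[V,V]\subseteq\mathfrak g$ makes $L$ a quadratic colour Lie algebra. By Section 2 this means $\beta S=0$, that is, $\beta\Delta=0$.

The representation is *special* if $S-\frac13\beta S=S_0$ [M1, Definition 4.7]. This says $\Delta=\frac13\beta\Delta$, that is, $\tau\Delta=\Delta$.

**The fundamental representation.** Give $\mathfrak{so}_\epsilon(V)$ its usual invariant form $-\frac12\operatorname{Tr}_\epsilon(fg)$. Here $\operatorname{Tr}_\epsilon f=\operatorname{Tr}(\mathcal Ef)$ and $\mathcal Ea=\epsilon(a,a)a$.

The operator $\mu_0(a,b)=S_0(a,b,\cdot)$ is skew, because $(S_0(a,b,c),d)$ is the result of applying $1+s_3$ to $-(b,c)(a,d)$. The operator $c\mapsto(b,c)a$ has $\epsilon$-trace $(a,b)$. So for skew $f$,
$$\operatorname{Tr}_\epsilon(f\mu_0(a,b))=\epsilon(a,b)(fb,a)-(fa,b)=-2(fa,b).$$
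Hence the form is a metric on $\mathfrak{so}_\epsilon(V)$, and $\mu_0$ is the corresponding moment map.

Now let $W\ne0$ be another space with a metric. The orthogonal sum $\mathfrak g\oplus\mathfrak{so}_\epsilon(W)$ acts on $V\otimes W$, with action and metric
$$\begin{gathered}(x+h)(v\otimes w)=xv\otimes w+\epsilon(h,v)\,v\otimes hw,\\ (v\otimes w,v'\otimes w')=\epsilon(w,v')(v,v')(w,w').\end{gathered}$$

**Theorem 2** (cf. [M1, Theorem 2]). *Let $\rho$ be faithful. Then $V\otimes W$ is of $\mathbb Z_2$-type if and only if one of the following holds:*

(a) *$\rho:\mathfrak g\to\mathfrak{so}_\epsilon(V)$ is an isometric isomorphism;*

(b) *$\dim W=1$, so that its metric is symmetric, and $V$ is of $\mathbb Z_2$-type;*

(c) *$\dim W=2$, its metric is antisymmetric, and $V$ is special.*

The statement in [M1] omits the word "isometric". It is needed when the metrics are fixed, since rescaling the metric of $\mathfrak g$ rescales $S$ but not $S_0$.

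*Proof.* For trilinear maps $F$ on $V$ and $G$ on $W$, let $F\boxtimes G$ send $(v_1\otimes w_1,v_2\otimes w_2,v_3\otimes w_3)$ to
$$\epsilon(w_1,v_2+v_3)\,\epsilon(w_2,v_3)\,F(v_1,v_2,v_3)\otimes G(w_1,w_2,w_3).$$
Then $\tau(F\boxtimes G)=\tau F\boxtimes\tau G$. Pairing with $x+h$ shows that the moment map of $V\otimes W$ is
$$\epsilon(w,v')\big((w,w')\mu(v,v')+(v,v')\mu_0(w,w')\big).$$
Therefore $S_{V\otimes W}=S_V\boxtimes P_W+P_V\boxtimes(\tau^2P_W-\tau P_W)$. Taking the cyclic sum and collecting terms gives
$$\beta S_{V\otimes W}=\sum_{i=0}^2\tau^i\Delta\boxtimes\tau^iP_W.\tag{4}$$

It remains to find the linear relations among the three maps $\tau^iP_W$. If $\dim W=1$, they are equal and non-zero, so (4) vanishes exactly when $\beta\Delta=0$.

Let $\dim W\geq2$, and suppose that
$$\lambda_0(a,b)c+\lambda_1(b,c)a+\lambda_2\epsilon(b,c)(a,c)b=0\qquad\text{for all }a,b,c\in W.$$
Applying $\tau$ shows that cyclic shifts of $(\lambda_0,\lambda_1,\lambda_2)$ are also relations. If there are $a,b,c$ with $(a,b)\neq0$ and $c\notin\operatorname{span}(a,b)$, then $\lambda_0=0$, and so all $\lambda_i$ vanish.

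Otherwise $W$ is a plane with a homogeneous isotropic basis $p,q$ such that $(p,q)=1$. Then $|q|=-|p|$, so $\epsilon$ has a constant value $e=\pm1$ on $W$, and $(q,p)=e$. The triple $(p,q,p)$ gives $\lambda_0=-e\lambda_1$, and likewise cyclically.

If $e=1$, all $\lambda_i$ vanish. If $e=-1$, they are equal. This last relation does hold, since $(a,b)c+(b,c)a+(c,a)b$ is then an antisymmetric trilinear map, in the ordinary sense, on a plane.

So for an antisymmetric plane, (4) vanishes exactly when $\tau\Delta=\Delta$. For every other $W$ of dimension at least $2$, it vanishes exactly when $\Delta=0$.

Finally, $\Delta=0$ makes (4) vanish for every $W$, and we claim it is equivalent to (a). It means $\rho\mu=\mu_0$, which (a) implies. Conversely, the values of the moment map of a faithful representation span the algebra, because an element orthogonal to them acts as zero. This applies to both $\mu$ and $\mu_0$. If $\rho\mu=\mu_0$, then $\rho$ is therefore onto, and it is isometric because $(\rho x,\rho\mu(u,v))=(xu,v)=(x,\mu(u,v))$. $\square$

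## 4. The Mathews identities

An *$n$-form* is an alternating $n$-linear map on $V$ with values in a graded space. Call it even or odd according to the parity of $n$. For a multilinear map $F$ and $n_i$-forms $\xi_i$, put $n=\sum n_i$ and define
$$F(\xi_1,\dots,\xi_r)=\sum_{\sigma\in S_n/(S_{n_1}\times\dots\times S_{n_r})}\sigma\big(F\circ(\xi_1\otimes\dots\otimes\xi_r)\big).$$
For $r=2$ this is the exterior product of [M1]. We write it by juxtaposition when $F$ is the action or scalar multiplication. The exterior composition of [M1] is $F\circ\xi=F(\xi,\dots,\xi)$.

Let $\theta=\mathrm{Id}_V$, a $1$-form, and write $M$ for $\mu$ regarded as a $2$-form. Thus $\mu(\theta,\theta)=2M$. The other two covariants of [M1, Definition 5.1] are
$$\psi=M\theta=\beta S,\qquad Q=(\theta,\psi).$$
The formulas there result from taking cyclic permutations as coset representatives.

**Theorem 3** (cf. [M1, Theorem 3]). *If $V$ is special, then*
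$$M\psi=-\tfrac32Q\theta,\qquad \mu\circ\psi=3QM,\qquad \psi\circ\psi=-\tfrac{27}2Q^2\theta,\qquad Q\circ\psi=54\,Q^3.$$

For symplectic representations of Lie algebras, the corresponding polynomial identities are due to Slupinski and Stanton [SS]. Meyer's proof manipulates sums over $S_5$, $S_6$, $S_9$ and $S_{12}$. We use instead Cartan's familiar calculus of vector-valued forms, with $\theta$ in the role of the variable vector of [SS].

*Proof.* Substitution of forms obeys two rules.

1. *It respects composition of multilinear maps.* The sum over cosets can be taken in two stages, first within the arguments of each inner map and then between these blocks.

2. *If $F'(\dots,a,b,\dots)=\epsilon(a,b)F(\dots,b,a,\dots)$, then $F'(\dots,\xi,\eta,\dots)=(-1)^{mn}F(\dots,\eta,\xi,\dots)$ for an $m$-form $\xi$ and an $n$-form $\eta$.* Let $\pi$ exchange the two blocks of arguments. It has sign $(-1)^{mn}$. Its commutation factor is the one in $F'$, because $\xi$ and $\eta$ have $\Gamma$-degree $0$. Now reindex the sum by $\sigma\mapsto\sigma\pi$.

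So our multilinear identities hold for forms, with $\epsilon$ replaced by the ordinary sign rule. In particular, $[M,M]=0$, and even scalar forms can be moved freely. On odd forms, $\mu$ is symmetric and the metric is antisymmetric. Hence
$$(\theta,\theta)=0,\qquad(\psi,\theta)=-Q.$$

Since $s_1\Delta=\Delta$, being special is equivalent to $(1-s_2)\Delta=0$, which reads
$$\mu(a,b)c+\epsilon(b,c)\mu(a,c)b=(a,b)c+\epsilon(b,c)(a,c)b-2(b,c)a.\tag{5}$$
For odd forms this becomes
$$\mu(\xi,\eta)\zeta-\mu(\xi,\zeta)\eta=(\xi,\eta)\zeta-(\xi,\zeta)\eta-2(\eta,\zeta)\xi.\tag{6}$$

By (3), $0=[M,\mu(\theta,\theta)]=2\mu(\theta,\psi)$. So (6) at $(\theta,\theta,\psi)$ gives $2M\psi=-3Q\theta$, the first identity. Applying (3) again gives the second:
$$0=[M,\mu(\theta,\psi)]=\mu(\psi,\psi)+\mu(\theta,M\psi)=\mu(\psi,\psi)-3QM.$$

By rule 2, $(\sigma F)\circ\xi=F\circ\xi$ for every permutation $\sigma$ and every odd form $\xi$. The sums defining $\psi$ and $Q$ have three and four terms respectively. Therefore
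$$\begin{aligned}\psi\circ\psi&=3\mu(\psi,\psi)\psi=9QM\psi=-\tfrac{27}2Q^2\theta,\\ Q\circ\psi&=4(\psi,\psi\circ\psi)=-54\,Q^2(\psi,\theta)=54\,Q^3.\qquad\square\end{aligned}$$

**The sign of the last identity.** The arXiv texts of [M1] and [M2] give the constant as $-54$. The last reindexing in the proof in [M1] is by a $12$-cycle, whose sign is dropped. The following example confirms that $+54$ is correct.

Take $k=\mathbb Q$, $\Gamma=\mathbb Z_2$ and $\epsilon(i,j)=(-1)^{ij}$. Let $V$ be the odd plane with basis $p,q$ and $(p,q)=1$. Let $\mathfrak g=kh$, with $(h,h)=\frac13$, $hp=p$ and $hq=-q$. Then $\mu(p,q)=3h$ and $\mu(p,p)=\mu(q,q)=0$.

Both sides of (5) are antisymmetric in $b,c$. They equal $-3p$ at $(p,p,q)$ and $-3q$ at $(q,p,q)$, so $V$ is special. Forms are now ordinary symmetric maps, and for $v=sp+tq$ with $s,t\in k$,
$$\psi(v,v,v)=18st(sp-tq),\qquad Q(v,v,v,v)=-144s^2t^2.$$
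With all twelve arguments equal to $p+q$,
$$Q\circ\psi=\frac{12!}{6^4}(-144\cdot18^4)=-11664\cdot12!,\qquad Q^3=\frac{12!}{24^3}(-144)^3=-216\cdot12!.$$
The ratio is $+54$.
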